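\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Htr}{H^2_{\mathrm{tr}}}
\newcommand{\Nan}{N$_{\mathrm{an}}$}\newcommand{\Man}{M$_{\mathrm{an}}$}
\newcommand{\Tfin}{T$_{\mathrm{fin}}$}\newcommand{\BSDfin}{BSD$_{\mathrm{fin}}$}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\KS}{KS}
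\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjT}{Conjecture T}
\newtheorem*{conjN}{Conjecture \Nan}
\newtheorem*{conjF}{Conjecture \Tfin}
\newtheorem*{conjM}{Conjecture \Man}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fibrations, moduli and Tate's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindry, Pacheco and Wazir deduced from Tate's conjecture on poles the sum of two formulas for a fibration over a number field: Nagao's formula for the Mordell--Weil rank, and a formula for the Picard number of the generic fibre. We separate them. For every fibration, each formula is equivalent to Tate's conjecture for one threefold constructed from it. For fibrations in surfaces, we prove the formula for the Picard number unconditionally as soon as the fibres depend on more than $P_2-p_g$ moduli. This threshold is sharp. At the threshold the formula contains Tate's conjecture for all K3 surfaces, and at $1-\varepsilon$ times the threshold it is equivalent to the conjecture for all varieties.
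\end{abstract}
\maketitle

\section{Introduction and discussion}

Let $k$ be a number field, with algebraic closure $\bar k\subset\C$ and absolute Galois group $G_k$. Varieties are geometrically integral. By a \emph{fibration} we mean a surjective $k$-morphism $f:\cX\to\cY$ of smooth projective varieties with geometrically irreducible generic fibre. In contrast with \cite{HPW}, flatness is not required. Put $n=\dim\cX$, $m=\dim\cY$ and $K=k(\cY)$, and let $X/K$ be the generic fibre. By resolution of singularities, every smooth projective variety over $K$ arises in this way.

Let $P_X$ be the Picard variety of $X$, let $(\tau,B)$ be its $K/k$-trace, and put
\[
r(X/K)=\rk\bigl(P_X(K)/\tau B(k)\bigr),\qquad \rho(X/K)=\rk\NS(X_{\bar K})^{\Gal(\bar K/K)}.
\]
We define $\rho(\cZ/k)$ likewise for a smooth projective variety $\cZ/k$.

Let $\p$ be a prime of $k$, with residue field $\F_\p$ of order $q_\p$. Finitely many primes are discarded whenever necessary. We write $a_\p$ and $b_\p$ for the traces of the geometric Frobenius $\Frob_\p$ on the $\ell$-adic groups $H^1$ and $H^2$, and we fix an embedding $\Q_\ell\subset\C$. Choose a dense open set $U\subset\cY$ over which $f$ is smooth, and consider the average traces
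\[
\fA_\p=\frac1{q_\p^m}\sum_{y\in U(\F_\p)}a_\p(\cX_y),\qquad
\fA^*_\p=\fA_\p-a_\p(B),\qquad
\fB_\p=\frac1{q_\p^m}\sum_{y\in U(\F_\p)}b_\p(\cX_y).
\]
Changing $U$ or the model, or including the singular fibres as in \cite{HPW}, alters $\fA_\p$ and $\fB_\p/q_\p$ by $O(q_\p^{-1/2})$. This will never matter. We compare traces with ranks by means of three sequences:
\[
\delta_\p(\cZ)=\frac{b_\p(\cZ)}{q_\p}-\rho(\cZ/k),
\]
\[
\nu_\p(X/K)=-\fA_\p^*-r(X/K),\qquad
\beta_\p(X/K)=\frac{\fB_\p}{q_\p}-\rho(X/K).
\]
Say that a sequence $c=(c_\p)$ has \emph{mean zero} if
\begin{equation}\label{mean}
\lim_{s\to1^+}(s-1)\sum_\p c_\p\frac{\log q_\p}{q_\p^{s}}=0 .
\end{equation}
In residue form, the conjectures of \cite[\S1]{HPW} are the following.

\begin{conjT}[Tate \cite{Ta}] The sequence $\delta(\cZ)$ has mean zero.\end{conjT}
\begin{conjN}[generalized Nagao conjecture] The sequence $\nu(X/K)$ has mean zero.\end{conjN}
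\begin{conjF}[Tate's conjecture over $K$] The sequence $\beta(X/K)$ has mean zero.\end{conjF}
\begin{conjM} The sequence $\nu(X/K)+\beta(X/K)$ has mean zero.\end{conjM}

We call $c$ \emph{negligible} if
\[
c_\p=\chi(\Frob_\p)-\langle\chi,1\rangle+O(q_\p^{-1/2})
\]
for some virtual character $\chi$ of a finite quotient of $G_k$. We write $c\equiv c'$ if $c-c'$ is negligible. Negligible sequences have mean zero (Proposition \ref{artin}).

\begin{remark}\label{variants}
One may replace \eqref{mean} by the Tauberian condition $\sum_{q_\p\le T}c_\p\log q_\p=o(T)$. One may also ask that the series in \eqref{mean} continue holomorphically to $s=1$, which says that the corresponding $L$-function is meromorphic there with the predicted order. Negligible sequences satisfy both conditions. The results of this introduction therefore hold for these versions of the conjectures as well.
\end{remark}

The main theorem of Hindry, Pacheco and Wazir \cite[Th\'eor\`eme 1.2]{HPW} states that, for flat $f$, any two of the assertions ``T for $\cX$'', ``T for $\cY$'' and ``\Man\ for $f$'' imply the third. It controls only the sum $\nu+\beta$. No inequality is known between the order of the pole and the Picard number, so one cannot pass from the sum to its terms. In particular the theorem yields neither \Nan\ nor \Tfin\ in general, even if T is granted for every variety. Our first result removes this limitation.

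\begin{theorem}\label{thA}
For every fibration $f:\cX\to\cY$ there are smooth projective threefolds $\cZ_1$ and $\cZ_2$ over $k$, with $H^1=0$, such that
\[
\nu(X/K)\equiv\delta(\cZ_1),\qquad \beta(X/K)\equiv\delta(\cZ_2),\qquad
\delta(\cX)\equiv\delta(\cY)+\delta(\cZ_1)+\delta(\cZ_2).
\]
Thus \Nan\ for $f$ is equivalent to T for $\cZ_1$, and \Tfin\ for $f$ is equivalent to T for $\cZ_2$.
\end{theorem}

Combining the three congruences gives back the theorem of \cite{HPW}.

\begin{corollary}\label{corA}
Conjecture T for threefolds over $\Q$ implies both \Nan\ and \Tfin\ for all fibrations over all number fields.
\end{corollary}

Our second result assumes no conjecture. Let $X$ be a surface, with geometric genus $p_g$, irregularity $q(X)$ and bigenus $P_2=h^0(2K_X)$. If $p_g>0$, then $X$ has a unique minimal model $X_{\min}/K$. Its \emph{number of moduli} $\mu(X)$ is the rank of the Kodaira--Spencer map
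\[
\operatorname{Der}_k(K)\longrightarrow H^1(X_{\min},\Theta_{X_{\min}}),
\]
where $\Theta$ denotes the tangent sheaf. If $X$ is minimal of general type, then $\mu(X)$ is the dimension of the image of the family in the moduli space, and
\[
P_2-p_g=K_X^2+1-q(X).
\]

\begin{theorem}\label{thB}
Let $f$ be a fibration in surfaces such that $p_g=0$ or
\[
\mu(X)>P_2-p_g .
\]
Then Conjecture \Tfin\ is true for $f$. More precisely, let $N$ be the Artin representation $\NS(X_{\bar K})_\Q^{\Gal(\bar K/K\bar k)}$ of $G_k$. Then
\begin{equation}\label{pointwise}
\fB_\p/q_\p=\Tr(\Frob_\p\mid N)+O(q_\p^{-1/2}).
\end{equation}
The $L$-function of $H^2(X)$ over $K$ continues meromorphically to $\Re(s)>m+3/2$, and its pole at $s=m+2$ has order $\rho(X/K)$.
\end{theorem}

Nothing is assumed about the monodromy, the Kodaira dimension or the singularities of the canonical curves. The case $p_g=0$ is standard and is included for completeness.

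\begin{corollary}\label{corB}
Let $f$ be as in Theorem \ref{thB}. Any two of ``T for $\cX$'', ``T for $\cY$'' and ``\Nan\ for $f$'' imply the third. If moreover $q(X)=0$, then \Man\ is true for $f$, and T for $\cX$ is equivalent to T for $\cY$.
\end{corollary}

To lower the threshold one would have to prove Tate's conjecture over number fields in open cases.

\begin{theorem}\label{thC}
\begin{enumerate}
\item For every K3 surface $\cZ/k$ there is a fibration in regular minimal surfaces of general type with $\mu(X)=P_2-p_g$ and $\beta(X/K)\equiv\delta(\cZ)$.
\item For every smooth projective variety $\cZ/k$ and every $\varepsilon>0$ there is a fibration in regular minimal surfaces of general type with $\mu(X)\ge(1-\varepsilon)(P_2-p_g)$ and $\beta(X/K)\equiv\delta(\cZ)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove Conjecture T. Nor do we prove that T for $\cX$ alone implies \Nan, \Tfin\ and T for $\cY$. Proposition \ref{half} shows that this implication would follow from either of the two inequalities contained in T.
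\end{remark}

\begin{remark}
Nagao's conjecture \cite{Na} was linked to Tate's by Rosen and Silverman \cite{RS}. Their argument was extended in \cite{Wa1,HP,Wa2,HPW}, and a ``two out of three'' principle for zeta functions already appears in \cite{Ta}. The separate formulas are proposed in \cite{Wa2,HPW}. Pacheco \cite{Pa} bounds $\fB_\p$ under an irreducibility hypothesis on the monodromy. In positive characteristic the missing inequality is available, and the separation is due to Geisser \cite{Ge} and to Ertl, Keller and Qin \cite{EKQ}. The latter paper also treats the $\ell$-adic form of the conjectures in characteristic zero.
\end{remark}

\begin{remark}
Using the theorem of the fixed part to prove Tate's conjecture for a generic fibre is a classical idea. What is new in Theorem \ref{thB} is Proposition \ref{bound}: a family of surfaces along which the class of a nonzero holomorphic $2$-form stays constant has at most $P_2-p_g$ moduli. The closest results we know concern the fibres of the period map for certain surfaces with $p_g=1$, studied by Catanese, Todorov and Usui \cite{Ca,To,Us}. The idea of varying a double cover of a fixed K3 surface comes from those examples. For curves the analogous number is $2g-3$, the familiar dimension of the isoperiodic leaves (see \cite{Wo}). Lemma \ref{formal} is modelled on Ramanujam's connectedness lemma \cite{Ra}. Proposition \ref{curves}(2) is a Hodge-theoretic form of the second moment computation for linear sections, as in \cite{Ka}.
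\end{remark}

The paper is arranged as follows. All the geometry is in \S2, whose key point is Proposition \ref{bound}. In \S3 we count points over finite fields. Theorems \ref{thA} and \ref{thB} are proved in \S4. In \S5 we give examples and prove Theorem \ref{thC}. In \S6 we complete the list of implications between the conjectures begun in \cite{HPW}.

\section{Geometric tools}

We start with the Shioda--Tate formula \cite[Propositions 2.2 and 2.6]{HPW}, which we need without flatness. Let $D_\cX$ and $D_\cY$ be the $\Q$-vector spaces with bases the geometric prime divisors contained in $\cX\setminus f^{-1}(U)$ and in $\cY\setminus U$. Put $\cF=D_\cX/f^*D_\cY$.

\begin{lemma}\label{ST}
The abelian variety $\Pic^0(\cX)$ is $k$-isogenous to $\Pic^0(\cY)\times B$, and
\[
\rho(\cX/k)-\rho(\cY/k)=\dim\cF^{G_k}+r(X/K)+\rho(X/K).
\]
\end{lemma}

\begin{proof}
The fibres over $U$ are smooth and connected, so every vertical divisor agrees over $U$ with a pull-back. A rational function with vertical divisor is constant on $X$, hence comes from $\cY$. We obtain an exact sequence
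\[
0\to\cF\to\Pic(\cX_{\bar k})_\Q/f^*\Pic(\cY_{\bar k})_\Q\to\Pic(X_{K\bar k})_\Q\to0,
\]
and the same sequence over $\C$. Restriction to $X$ induces a homomorphism $\Pic^0(\cX)/f^*\Pic^0(\cY)\to B$. Since N\'eron--Severi groups are finitely generated, the groups of complex points of its kernel and cokernel have finite rank. It is therefore an isogeny. As $f^*$ has finite kernel on $\Pic^0$, the first assertion follows. Dividing by the connected parts gives
\[
0\to\cF\to\NS(\cX_{\bar k})_\Q/f^*\NS(\cY_{\bar k})_\Q\to\Pic(X_{K\bar k})_\Q/\tau B(\bar k)_\Q\to0 .
\]
Now take $G_k$-invariants.
\end{proof}

\begin{definition}
Let $\Htr(X)$ be the quotient of $H^2(X_{\bar K},\Q_\ell)$ by the span of the divisor classes. By the Hodge index theorem, a polarization identifies it with a Galois-stable complement of that span. Put $\Gamma=\Gal(\bar K/K\bar k)$ and
\[
I(X/K)=\Htr(X)^\Gamma .
\]
This $G_k$-module is a birational invariant of $X/K$.
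\end{definition}

\begin{lemma}\label{fixed}
Let $y\in U(\C)$. Every monodromy-invariant class of type $(2,0)$ in $H^2(\cX_y,\C)$ is the restriction of a holomorphic $2$-form on $\cX_\C$. If there is no nonzero such class, then $I(X/K)=0$.
\end{lemma}

\begin{proof}
By Deligne's theorem \cite[4.1.1]{De1}, the monodromy invariants in $H^i(\cX_y,\Q)$ form the image of $H^i(\cX_\C,\Q)$. This proves the first assertion. It also shows that the Hodge structure on the invariants is independent of $y$. Suppose that it has type $(1,1)$, and take for $y$ the point given by a $\bar k$-embedding $\bar K\subset\C$. By the Lefschetz $(1,1)$ theorem the invariants are spanned by divisor classes. By the comparison theorem, so is $H^2(X_{\bar K},\Q_\ell)^\Gamma$.
\end{proof}

\begin{lemma}\label{quot}
Let a finite group $G$ act on a smooth projective variety $X/K$, and let $W$ be a projective resolution of $X/G$. There are isomorphisms of Galois modules $H^1(W)\cong H^1(X)^G$ and $\Htr(W)\cong\Htr(X)^G$.
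\end{lemma}

\begin{proof}
Quotient singularities are rational, so $H^i(W,\cO)=H^i(X,\cO)^G$. After an equivariant modification of $X$, we may assume that $X\to W$ is a morphism. Over $\C$, pull-back is an injective map of Hodge structures $H^i(W)\to H^i(X)^G$. It is bijective for $i=1$. For $i=2$ its image has a complement of type $(1,1)$. We conclude by the Lefschetz $(1,1)$ theorem.
\end{proof}

The next construction will supply the threefolds of Theorem \ref{thA}. Let $V/k$ be smooth and projective of dimension $d\ge2$, with a surjective morphism $h:V\to\PP^d$. Let $\Lambda$ be the function field of the Grassmannian of lines in $\PP^d$. It is purely transcendental over $k$. By Bertini's theorems, the inverse image $C_V$ of the generic line is a smooth, geometrically connected curve over $\Lambda$.

\begin{proposition}\label{curves}
\begin{enumerate}
\item The field $\Lambda(C_V)$ is purely transcendental over $k(V)$.
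\item Let $A/\Lambda$ be an isogeny factor of the Jacobian of $C_V$ whose $\Lambda/k$-trace is zero. Then $I(A/\Lambda)=0$, and the smooth projective models of $\Lambda(A)$ over $k$ have $H^1=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The pairs $(x,l)$ with $h(x)\in l$ form the projectivization of a vector bundle on $V$.

(2) The vanishing of $H^1$ follows from Lemma \ref{ST}. Work over $\C$, on a small open set $U$ of the Grassmannian over which $C_V$ and $A$ extend to smooth families $\mathcal C$ and $\mathcal A$. Fix $l\in U(\C)$ and put $H=H^1(\mathcal C_l,\C)$. Let $H_0\subset H$ be the space of monodromy invariants. View $H_1=H^1(\mathcal A_l,\C)$ as a subspace of $H$, compatibly with monodromy and Hodge types. By the vanishing just proved and Deligne's theorem, $H_1$ has no invariants. Thus $H_1\cap H_0=0$.

Two general points of $\PP^d$ lie on a unique line, so the morphism $\mathcal C\times_U\mathcal C\to V\times V$ is birational. By Lemma \ref{fixed}, an invariant class of type $(2,0)$ in $H\otimes H\subset H^2(\mathcal C_l\times\mathcal C_l,\C)$ is the restriction of a holomorphic $2$-form on $V\times V$. The image of $H^1(V,\C)$ in $H$ lies in $H_0$, so by the K\"unneth formula this class lies in $H_0\otimes H_0$. That space meets $H_1\otimes H_1$ trivially. Hence $H^2(\mathcal A_l,\C)=\bigwedge^2H_1$ contains no nonzero invariant class of type $(2,0)$, and Lemma \ref{fixed} applies.
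\end{proof}

We now turn to surfaces, and work over $\C$ for the rest of this section.

\begin{proposition}\label{bound}
Let $\cS\to U$ be a smooth projective family of minimal surfaces over a smooth variety. Suppose that $\cS$ carries a closed regular $2$-form $\Omega$ whose restriction to the fibres is nonzero. Then, at a general point $y\in U$ with fibre $S$, the Kodaira--Spencer map $\KS:T_yU\to H^1(S,\Theta_S)$ has rank at most $P_2(S)-p_g(S)$.
\end{proposition}

The difficulty is that the divisor of the form may be singular and nonreduced. The following lemma deals with this.

Let $\omega\ne0$ be a holomorphic $2$-form on a minimal projective surface $S$. Its divisor $C$ is nef, and is zero if the Kodaira dimension $\kappa$ is $0$. Let $\pi:\tilde S\to S$ be a sequence of blow-ups at points above $C$ such that $E=\pi^{-1}(C)_{\rm red}=\sum E_i$ has simple normal crossings. Write
\[
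\pi^*C=\sum c_iE_i,\qquad \dv(\pi^*\omega)=\sum(d_i-1)E_i,\qquad D=\sum d_iE_i .
\]
Then $1\le c_i<d_i$, and $d_i=c_i+1$ if $E_i$ is not exceptional. If $\kappa=1$, let $\varphi:S\to\Sigma$ be the elliptic fibration. By Zariski's lemma \cite[III.8.2]{BHPV}, each connected component of $C$ is then a rational multiple of a fibre.

\begin{lemma}\label{formal}
Let $F\in H^0(\cO_D)$ vanish on $E$, and let $E'$ be a connected component of $E$. There is a holomorphic function $G$ near $E'$ such that the local representatives of $F-G$ vanish to order at least $d_i$ along every nonexceptional $E_i\subset E'$. If $\kappa=2$, one can take $G=0$. If $\kappa=1$, one can take $G$ to be pulled back from a disc in $\Sigma$.
\end{lemma}

\begin{proof}
We consider only components of $E'$. Let $z_i\ge1$ be the minimum of $d_i$ and the order of $F$ along $E_i$. Put
\[
Z=\sum z_iE_i,\qquad C'=\sum c_iE_i,\qquad \lambda=\min_i z_i/c_i>0 .
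\]
If $\lambda>1$, then $z_i=d_i$ for every nonexceptional $E_i$, and $G=0$ works.

Suppose that $\lambda\le1$, and let $i$ attain the minimum. Then $z_i\le c_i<d_i$, so $F$ induces a nonzero section of $\cO(-Z)|_{E_i}$. Hence
\[
0\ge Z\cdot E_i=\lambda\,C'\cdot E_i+(Z-\lambda C')\cdot E_i .
\]
The first term on the right is nonnegative because $\pi^*C$ is nef. The second is nonnegative because $Z-\lambda C'$ is effective and does not contain $E_i$. So both vanish, and every component meeting $E_i$ also attains the minimum. By connectedness, $Z=\lambda C'$ and $C'\cdot E_i=0$ for all $E_i\subset E'$. In particular $C'^2=C'\cdot\pi^*C=0$. For $\kappa=2$ this contradicts the Hodge index theorem, and we are done.

Let $\kappa=1$. The sections induced by $F$ on the $E_i$ are nonzero sections of line bundles of degree zero. Thus $F$ trivializes $\cO(-Z)|_{E'}$. Write the fibre of $\varphi$ under $E'$ as $e\Phi$, where $e$ is its multiplicity. Then $Z=j\pi^*\Phi$ for an integer $j\ge1$.

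We claim that $e\mid j$. If $e>1$, then $\Phi$ is reduced with at most nodes, and $\cO(\Phi)|_\Phi$ has order exactly $e$ \cite[V.7 and III.8.3]{BHPV}. Our trivialization is constant on the fibres of $E'\to\Phi$, which are compact and connected. It therefore descends to a trivialization of $\cO(-j\Phi)|_\Phi$, which proves the claim.

Let $w$ be a coordinate on $\Sigma$ centred at the image of $E'$. Then $w^{j/e}$ also trivializes $\cO(-Z)|_{E'}$. Subtracting a suitable constant multiple of it from $F$ increases every $z_i$. After finitely many such steps we have $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
We may replace $U$ by an \'etale cover of a dense open subset. We may thus assume that a sequence of blow-ups of sections $\tilde\cS\to\cS$ induces a map $\pi$ as above on each fibre, and that the curves $E$ form a relative simple normal crossings divisor. Fix $y\in U$. We keep the letters $\Omega$ and $\omega=\Omega|_S$ for the pull-backs of these forms.

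\emph{Step 1: a linear map.} Let $v\in T_yU$, and lift it locally to a section $v'$ of $\Theta_{\tilde\cS}|_{\tilde S}$. Two lifts differ by a vector field on $\tilde S$, and $\omega$ vanishes along $E$. So the pull-back of the contraction $\iota_{v'}\Omega$ to $E_i$ does not depend on the lift. This defines a linear map
\[
\theta:T_yU\longrightarrow Q:=\coker\Bigl(H^0(\tilde S,\Omega^1_{\tilde S})\to\bigoplus_iH^0(E_i,\Omega^1_{E_i})\Bigr).
\]

By Hodge symmetry, $Q$ has the same dimension as the cokernel of $H^1(\cO_S)\to\bigoplus_iH^1(\cO_{E_i})$. The exceptional $E_i$ are rational, and the others are the normalizations of the components of $C$. Hence $H^1(\cO_C)$ maps onto $\bigoplus_iH^1(\cO_{E_i})$. The exact sequence
\[
H^1(\cO_S)\to H^1(\cO_C)\to H^2(\cO_S(-C))\to H^2(\cO_S)\to0
\]
and Serre duality give $\dim Q\le P_2-p_g$. It remains to show that $\theta(v)=0$ implies $\KS(v)=0$.

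\emph{Step 2: local primitives.} Suppose that the forms attached to $v$ on the $E_i$ are the pull-backs of a holomorphic $1$-form $\eta$ on $\tilde S$. This form is closed. Extend $v$ to a vector field near $y$. Cover $\tilde S$ by polydiscs in $\tilde\cS$ with coordinates $(x_1,x_2,t)$, where $t$ comes from $U$, in which the restriction of $\Omega$ to the fibres is
\[
u(x_1,x_2,t)\,x_1^{e_1}x_2^{e_2}\,dx_1\wedge dx_2,\qquad u\text{ a unit},\quad e_1,e_2\ge0 .
\]
Let $V_a$ be the intersections of these polydiscs with $\tilde S$. Let $v_a$ be the lift of $v$ that annihilates $x_1$ and $x_2$, and put
\[
\alpha_a=(\iota_{v_a}\Omega)|_{V_a}-\eta .
\]
Since $\Omega$ is closed, Cartan's formula gives $d\alpha_a=v(u)\,x_1^{e_1}x_2^{e_2}\,dx_1\wedge dx_2$. Integrating in $x_1$, we can write this as $d(g\,x_1^{e_1+1}x_2^{e_2}\,dx_2)$ with $g$ holomorphic. That is, $d\alpha_a=d(\iota_{\xi_a}\omega)$ for a holomorphic vector field $\xi_a$ on $V_a$. Replace $v_a|_{V_a}$ by $v_a-\xi_a$. Now $\alpha_a$ is closed, so $\alpha_a=dF_a$.

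The pull-back of $\alpha_a$ to each $E_i$ is zero, and $E\cap V_a$ is connected or empty. We may therefore take $F_a=0$ on $E\cap V_a$. On overlaps,
\[
d(F_a-F_b)=\iota_{v_a-v_b}\omega
\]
vanishes to order at least $d_i-1$ along $E_i$. As $F_a-F_b$ is zero on $E_i$, it vanishes there to order at least $d_i$. So the $F_a$ define a section $F\in H^0(\cO_D)$ that vanishes on $E$.

For a holomorphic function $g$, let $\zeta(g)$ be the meromorphic vector field with $\iota_{\zeta(g)}\omega=dg$. Outside $E$ there is a unique lift $\tilde v$ of $v$ such that $(\iota_{\tilde v}\Omega)|_{\tilde S}=\eta$. On $V_a$ it equals $v_a-\zeta(F_a)$. Let $G$ be the function that Lemma \ref{formal} attaches to a connected component $E'$. Then
\[
\tilde v+\zeta(G)=v_a-\zeta(F_a-G)
\]
has no pole along the nonexceptional components of $E'$. By Hartogs' theorem it defines a holomorphic section of $\Theta_\cS|_S$ near $\pi(E')$, which lifts $v$.

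If $\kappa=0$ then $E$ is empty, and if $\kappa=2$ then $G=0$. In both cases $\tilde v$ is a global holomorphic lift of $v$ along $S$, so $\KS(v)=0$.

\emph{Step 3: the case $\kappa=1$.} The fields $\zeta(G)$ are tangent to the fibres of $\varphi$. We have thus found holomorphic lifts of $v$ over the inverse images of an open cover of $\Sigma$, and their differences lie in $\Theta_{S/\Sigma}=\ker d\varphi$. Hence $\KS(v)$ comes from a class $\gamma\in H^1(\Sigma,\varphi_*\Theta_{S/\Sigma})$.

Let $c\in H^1(S,\Omega^1_S)$ be the class of a polarization of the family. Since it deforms with $S$, we have $\KS(v)\cup c=0$ in $H^2(S,\cO_S)=H^1(\Sigma,R^1\varphi_*\cO_S)$. This element is the image of $\gamma$ under the map of line bundles
\[
\cup\,c:\ \varphi_*\Theta_{S/\Sigma}\longrightarrow R^1\varphi_*\cO_S=:\mathcal M .
\]
The map is nonzero, because $c$ has positive degree on the fibres. It suffices to show that it is an isomorphism.

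Let $R=\sum(e_j-1)\Phi_j$, the sum being over the multiple fibres $e_j\Phi_j$. Kodaira's formula \cite[V.12.1]{BHPV} reads $K_S=\varphi^*(K_\Sigma\otimes\mathcal M^{-1})(R)$. As $d\varphi$ vanishes along $R$, it gives a nonzero map
\[
\varphi^*K_\Sigma(R)\to\Omega^1_S\cong\Theta_S\otimes K_S
\]
with image in $\Theta_{S/\Sigma}\otimes K_S$. We obtain a nonzero map $\mathcal M\to\varphi_*\Theta_{S/\Sigma}$. Its composite with $\cup\,c$ is a nonzero endomorphism of $\mathcal M$, so both maps are isomorphisms. Hence $\gamma=0$ and $\KS(v)=0$.
\end{proof}

\section{Counting points over finite fields}

The first count is the one behind \cite[Th\'eor\`eme 4.1]{HPW}. We repeat it because our fibrations need not be flat.

\begin{proposition}\label{count}
For every fibration, $\nu(X/K)+\beta(X/K)\equiv\delta(\cX)-\delta(\cY)$.
\end{proposition}

\begin{proof}
Write $q=q_\p$. The trace formula, Poincar\'e duality and Deligne's bounds give
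\[
\#\cX(\F_\p)=q^n-a_\p(\cX)q^{n-1}+b_\p(\cX)q^{n-2}+O(q^{n-3/2}).
\]
Removing the complement of $\cX_U=f^{-1}(U)$ by means of the Lang--Weil estimates, we get
\[
q^{1-n}\#\cX_U(\F_\p)=q-a_\p(\cX)+b_\p(\cX)/q-\Tr(\Frob_\p\mid D_\cX)+O(q^{-1/2}).
\]
The analogous formula holds for $q^{1-m}\#U(\F_\p)$. Applying the first estimate to each smooth fibre gives
\[
q^{1-n}\#\cX_U(\F_\p)=q^{1-m}\#U(\F_\p)-\fA_\p+\fB_\p/q+O(q^{-1/2}).
\]
Compare these formulas and use both assertions of Lemma \ref{ST}. The result is
\[
\nu_\p+\beta_\p-\delta_\p(\cX)+\delta_\p(\cY)=\dim\cF^{G_k}-\Tr(\Frob_\p\mid\cF)+O(q^{-1/2}).\qedhere
\]
\end{proof}

Taking for $X$ a point shows that, modulo negligible sequences, $\delta(\cY)$ depends only on the field $K$. We write it $\delta(K)$. Taking for $X$ a projective space shows that $\delta(K)$ is unchanged by purely transcendental extensions. In particular $\delta(K)\equiv0$ if $K$ is purely transcendental over $k$. The proposition becomes
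\begin{equation}\label{key}
\nu(X/K)+\beta(X/K)\equiv\delta(K(X))-\delta(K).
\end{equation}
Note also that, modulo negligible sequences, $\nu(X/K)$ depends only on the $K$-isogeny class of $P_X$, and is additive in it.

\begin{proposition}\label{beta}
For every fibration, with $N=\NS(X_{\bar K})_\Q^\Gamma$, we have
\[
\fB_\p/q_\p=\Tr(\Frob_\p\mid N)+q_\p^{-1}\Tr(\Frob_\p\mid I(X/K))+O(q_\p^{-1/2}).
\]
In particular $\beta_\p(X/K)\equiv q_\p^{-1}\Tr(\Frob_\p\mid I(X/K))$.
\end{proposition}

\begin{proof}
By the trace formula and generic base change, for almost all $\p$,
\[
q_\p^m\fB_\p=\sum_{i=0}^{2m}(-1)^i\Tr\bigl(\Frob_\p\mid H^i_c(U_{\bar k},R^2f_*\Q_\ell)\bigr).
\]
The $i$-th group has weights at most $i+2$ \cite[3.3.1]{De2}, so the terms with $i<2m$ contribute $O(q_\p^{m+1/2})$. The last group is the module of $\Gamma$-coinvariants of $H^2(X_{\bar K},\Q_\ell)$, twisted by $-m$. The geometric monodromy is semisimple \cite[4.2.6]{De1}. The coinvariants are therefore isomorphic to the invariants, which are $(N\otimes\Q_\ell(-1))\oplus I(X/K)$. Finally, $\dim N^{G_k}=\rho(X/K)$.
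\end{proof}

\section{Residue computations}

Theorem \ref{thA} will follow from the next statement. By a function field we mean the function field of a variety over $k$, possibly a point.

\begin{theorem}\label{diff}
Let $L\subset L'$ be function fields. There is a smooth projective threefold $\cZ/k$ with $H^1(\cZ)=0$ and $\delta(\cZ)\equiv\delta(L')-\delta(L)$.
\end{theorem}

We first recall why negligible sequences contribute nothing to residues.

\begin{proposition}[Artin, Brauer, Chebotarev]\label{artin}
Let $c$ be negligible. Then $\sum c_\p(\log q_\p)q_\p^{-s}$ continues meromorphically to $\Re(s)>1/2$ and is holomorphic on $\Re(s)\ge1$. Moreover $\sum_{q_\p\le T}c_\p\log q_\p=o(T)$.
\end{proposition}

\begin{proof}
Up to a function holomorphic on $\Re(s)>1/2$, the series is minus the logarithmic derivative of the Artin $L$-function of $\chi-\langle\chi,1\rangle$. That function is meromorphic on $\C$, and has no zero or pole on $\Re(s)\ge1$. The last assertion is Chebotarev's theorem.
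\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Adjoin to $L$ a transcendence basis of $L'/L$, and then adjoin two new variables to both fields. This changes neither $\delta(L)$ nor $\delta(L')$. So we may assume that $L'/L$ is finite and that $L$ has transcendence degree $d\ge2$. Choose smooth projective models with surjective morphisms $V'\to V\to\PP^d$. We get a finite morphism of curves $C_{V'}\to C_V$ over $\Lambda$.

For a curve we have $\Htr=0$, hence $\beta\equiv0$. By \eqref{key} and Proposition \ref{curves}(1),
\begin{equation}\label{nucurve}
\nu(C_V/\Lambda)\equiv\delta(L),\qquad\nu(C_{V'}/\Lambda)\equiv\delta(L').
\end{equation}
Poincar\'e's reducibility theorem gives an isogeny
\[
J(C_{V'})\sim J(C_V)\times B'_\Lambda\times A,
\]
where $B'$ is defined over $k$ and $A$ has zero $\Lambda/k$-trace. The constant factor contributes nothing. Indeed $B'(\Lambda)=B'(k)$, and with a projective space $\PP^j$ as base its reduced average trace is
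\[
a_\p(B')\bigl(q_\p^{-j}\#\PP^j(\F_\p)-1\bigr)=O(q_\p^{-1/2}).
\]
Therefore $\nu(A/\Lambda)\equiv\delta(L')-\delta(L)$. By Propositions \ref{curves}(2) and \ref{beta}, $\beta(A/\Lambda)\equiv0$. Now \eqref{key} gives
\[
\delta(\Lambda(A))\equiv\delta(L')-\delta(L).
\]

Let $\mathcal W$ be the product of $\PP^3$ and a smooth projective model of $\Lambda(A)$. It has $H^1=0$ by Proposition \ref{curves}(2). Let $\cZ$ be a smooth three-dimensional linear section of $\mathcal W$ defined over $k$. By the weak Lefschetz theorem, restriction to $\cZ$ is an isomorphism on $H^1$ and $H^2$, both as Galois modules and as Hodge structures. It is thus an isomorphism on $\NS_\Q$ as well, and $\delta(\cZ)=\delta(\mathcal W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Theorem \ref{diff}, it suffices to write each of $\nu(X/K)$ and $\beta(X/K)$ as $\delta(L')-\delta(L)$ with $L\subset L'$. The third congruence then follows from Proposition \ref{count}. Let $A/K$ be the Albanese variety of $X$.

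Let $W$ be a resolution of the Kummer variety $A/\{\pm1\}$. The involution acts by $-1$ on $H^1(A)$ and trivially on $H^2(A)$. By Lemma \ref{quot}, $H^1(W)=0$ and $\Htr(W)\cong\Htr(A)$. So $\nu(W/K)=0$, and $\beta(W/K)\equiv\beta(A/K)$ by Proposition \ref{beta}. Subtracting \eqref{key} for $W$ from \eqref{key} for $A$, we obtain
\[
\nu(X/K)\equiv\nu(A/K)\equiv\delta(K(A))-\delta(K(W)).
\]

Next choose a zero-cycle $z$ on $X$, defined over $K$, of degree $e\ge\max(2,\dim A)$. Let $\sigma:X^e\to A$ send $(x_1,\dots,x_e)$ to the Albanese class of $\sum x_i-z$. It is surjective, since $X$ generates $A$ and $e\ge\dim A$. Let $W'$ be a resolution of $X^e/\mathfrak S_e$. Then $\sigma$ induces an inclusion $K(A)\subset K(W')$.

By the K\"unneth formula, $\sigma^*$ identifies $H^1(A)$ with $H^1(X^e)^{\mathfrak S_e}$. In degree two, the invariants of the mixed terms $\bigoplus_{i<j}H^1(X)\otimes H^1(X)$ form one copy of $\bigwedge^2H^1(X)$, and $\sigma^*H^2(A)$ projects isomorphically onto it. Hence
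\[
H^2(X)\oplus H^2(A)\to H^2(X^e)^{\mathfrak S_e},\qquad(u,w)\mapsto\sum_i\mathrm{pr}_i^*u+\sigma^*w,
\]
is an isomorphism. It respects Galois actions and Hodge structures, so it matches the divisor classes on the two sides. By Lemma \ref{quot}, $P_{W'}$ is isogenous to $P_A$ and $\Htr(W')\cong\Htr(X)\oplus\Htr(A)$. Proposition \ref{beta} and \eqref{key} now give
\[
\beta(X/K)\equiv\beta(W'/K)-\beta(A/K)\equiv\delta(K(W'))-\delta(K(A)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB} and Corollary \ref{corB}]
We claim that $I(X/K)=0$. If $p_g=0$, this follows from Lemma \ref{fixed}. Otherwise we may assume, by birational invariance, that $X$ is minimal, and shrink $U$ so that all fibres over it are minimal. If $I(X/K)\ne0$, Lemma \ref{fixed} provides a holomorphic $2$-form on $\cX_\C$ with nonzero restriction to the smooth fibres. It is closed because $\cX$ is projective. Proposition \ref{bound} then gives $\mu(X)\le P_2-p_g$, contrary to the hypothesis.

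Proposition \ref{beta} now yields \eqref{pointwise} and $\beta(X/K)\equiv0$. So \Tfin\ holds, by Proposition \ref{artin}.

The $L$-function of $H^2(X)$ over $K$ is the Euler product over the closed points of an integral model of $U$ \cite{Ta}. Its logarithm is $\sum_\p\fB_\p q_\p^{m-s}$ plus a series with terms $O(q_\p^{j(m+1-\Re(s))})$, $j\ge2$. By \eqref{pointwise}, it is the product of the Artin $L$-function $L(N,s-m-1)$ and a holomorphic function without zeros on $\Re(s)>m+3/2$. The order of the pole at $s=m+2$ is thus $\dim N^{G_k}=\rho(X/K)$.

The corollary follows from Proposition \ref{count}, since $\nu(X/K)=0$ when $q(X)=0$.
\end{proof}

\begin{remark}
The equality $I(X/K)=0$ also gives the $\ell$-adic Tate conjecture for these surfaces: the Galois invariants of $H^2(X_{\bar K},\Q_\ell(1))$ are spanned by divisor classes.
\end{remark}

\section{Illustrations}

Theorem \ref{thB} applies to families far smaller than the full moduli space, and to all families of a given size.

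\begin{corollary}
Let $X\subset\PP^3$ be a smooth quintic surface over $K=\Q(t_1,\dots,t_m)$ that depends on at least $7$ of the $40$ moduli of quintics. Then
\[
\rho(X/K)=\lim_{T\to\infty}\frac1T\sum_{p\le T}\frac{\log p}{p^{m+1}}\sum_{t\in U(\F_p)}\bigl(\#X_t(\F_p)-p^2-1\bigr),
\]
and T is true for every smooth projective model of the total space.
\end{corollary}

\begin{proof}
Here $K_X^2=5$ and $q(X)=0$, so $P_2-p_g=6$. Apply \eqref{pointwise}, Proposition \ref{artin} and Corollary \ref{corB}.
\end{proof}

For double planes branched along a smooth octic we have $K_X^2=2$, and $4$ moduli out of $36$ suffice. For K3 and abelian surfaces the threshold is $0$, and we recover the classical case of nonisotrivial families. By Kuranishi's theorem, every component of the moduli space of surfaces of general type has dimension at least $10\chi(\cO_X)-2K_X^2$. So \Tfin\ holds for every family that dominates a component with $3K_X^2+1<10\chi(\cO_X)+q(X)$.

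\begin{proof}[Proof of Theorem \ref{thC}]
Let $K_0$ be $k$ or $k(t)$, and let $S/K_0$ be a smooth projective surface with $q(S)=0$. Let $H$ be a very ample divisor such that $K_S+H$ is very ample, and let $s_0,\dots,s_j$ be a basis of $H^0(S,2H)$. Over $K=K_0(u_0,\dots,u_j)$, consider the double cover
\[
X:\quad w^2=u_0s_0+\dots+u_js_j .
\]
It is smooth, and its canonical class is the pull-back of $K_S+H$. So it is minimal of general type, with $p_g>0$. By Kodaira's vanishing theorem $q(X)=0$. Hence
\begin{equation}\label{inv}
P_2-p_g=2(K_S+H)^2+1 .
\end{equation}
Solving the equation for $u_0$ shows that $K(X)$ is purely transcendental over $K_0(S)$. As $\nu(X/K)=0$ and $\delta(K)\equiv0$, formula \eqref{key} gives
\[
\beta(X/K)\equiv\delta(K_0(S)).
\]

To count moduli, embed $K_0$ in $\C$. The isomorphism class of a member of the family depends only on its branch curve in $|2H|$. Conversely, a surface of general type has finitely many involutions, and each of them determines the quotient surface together with the branch curve. So each fibre of the map from the smooth members of $|2H|$ to the moduli space lies in finitely many orbits of $\Aut(S_\C)$. Therefore
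\begin{equation}\label{mod}
\mu(X)\ge h^0(S,2H)-1-\dim\Aut(S_\C).
\end{equation}
If $K_0=k$, we also have $\mu(X)\le h^0(S,2H)-1$.

(1) Take $K_0=k$ and $S=\cZ$. Then $\dim\Aut(S_\C)=0$ and $h^0(S,2H)=2H^2+2$. So $\mu(X)=2H^2+1=P_2-p_g$.

(2) By Theorem \ref{diff} applied to $k\subset k(\cZ)$, we may assume that $\cZ$ is a threefold with $H^1=0$. Let $S/k(t)$ be the generic member of a general pencil of hyperplane sections. Then $q(S)=0$ and $K_0(S)=k(\cZ)$. Take $H=eH_0$ with $H_0$ ample. As $e\to\infty$, the right-hand sides of \eqref{inv} and \eqref{mod} are both $2e^2H_0^2+O(e)$. Any sufficiently large $e$ works.
\end{proof}

\section{The relations between Conjectures T, \Tfin, \Nan\ and \BSDfin}

It is shown in \cite[\S6]{HPW} that \Nan\ and \Tfin, each taken for all fibrations, are equivalent and imply T. We can now add the converse. The next theorem contains Corollary \ref{corA}.

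\begin{theorem}\label{equiv}
Fix $\varepsilon>0$. The following assertions are equivalent, where $k$ ranges over all number fields except in \textup{(b)}.
\begin{enumerate}
\item[(a)] T holds for all smooth projective varieties.
\item[(b)] T holds for all smooth projective threefolds over $\Q$ with $H^1=0$.
\item[(c)] \Nan\ holds for all fibrations.
\item[(d)] \Tfin\ holds for all fibrations.
\item[(e)] \Tfin\ holds for all fibrations in regular minimal surfaces of general type with $p_g>0$ and $\mu(X)\ge(1-\varepsilon)(K_X^2+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). By Theorem \ref{diff}, T holds for all smooth projective varieties over $\Q$. By the same theorem, over $k$ it is enough to treat varieties $\cZ$ with $H^1(\cZ)=0$. For such a variety, the groups $H^2$ and $\NS_\Q$ of the Weil restriction to $\Q$ are induced from those of $\cZ$. The two varieties thus have the same $L$-function in degree two and the same Picard number over their fields of definition. This proves (a).

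Theorem \ref{thA} shows that (a) implies (c) and (d). Formula \eqref{nucurve}, applied to a model of $\cZ\times\PP^2$, shows that (c) implies (a). Finally (d) implies (e), and (e) implies (a) by Theorem \ref{thC}.
\end{proof}

Conjecture \BSDfin\ of \cite[Remarque 1.6]{HPW} asserts that the continuation of $-\sum\fA_\p(\log q_\p)q_\p^{-s}$ has residue $\rk P_X(K)$ at $s=1$. We take the Birch and Swinnerton-Dyer conjecture over number fields in the same residue form. The ``only if'' part of the next statement is due to \cite{HPW}.

\begin{corollary}
\BSDfin\ holds for all fibrations if and only if T and the Birch and Swinnerton-Dyer conjecture hold over number fields.
\end{corollary}

\begin{proof}
We have
\[
-\fA_\p-\rk P_X(K)=\nu_\p(X/K)+\bigl(-a_\p(B)-\rk B(k)\bigr).
\]
Moreover \BSDfin\ for $B\times\PP^1\to\PP^1$ is the Birch and Swinnerton-Dyer conjecture for $B$. So \BSDfin\ for all fibrations is equivalent to that conjecture together with \Nan\ for all fibrations. Apply Theorem \ref{equiv}.
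\end{proof}

Finally, Theorem \ref{thA} shows that one inequality would be enough to make the hypothesis on $\cX$ alone sufficient.

\begin{proposition}\label{half}
Suppose that
\[
\liminf_{s\to1^+}\,(s-1)\sum_\p\delta_\p(\cZ)\frac{\log q_\p}{q_\p^s}\ge0
\]
for every smooth projective threefold $\cZ/k$ with $H^1=0$. Then, for every fibration $f:\cX\to\cY$ over $k$, T for $\cX$ implies T for $\cY$, \Nan\ for $f$ and \Tfin\ for $f$. The same holds if instead the upper limit is always at most $0$.
\end{proposition}

\begin{proof}
By Theorems \ref{thA} and \ref{diff}, $\delta(\cX)\equiv\delta(\cZ_0)+\delta(\cZ_1)+\delta(\cZ_2)$ for three such threefolds. The three terms are congruent to $\delta(\cY)$, $\nu(X/K)$ and $\beta(X/K)$ respectively. If three real functions have nonnegative lower limits and their sum tends to zero, then each tends to zero. The second case is symmetric.
\end{proof}

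\end{document}
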